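\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{Sign}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short derivation of the continuum model for nematic alignment
of self-propelled particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degond, Manhart and Yu obtained a hydrodynamic system for nematically aligning
particles as the formal limit of a kinetic equation. An elementary proof of
their theorem is given. The kinetic equation implies an exact balance law on
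each of the two half-circles determined by the mean direction. Three choices of
test function in this law give the equilibria, the density equations and the
direction equation. No weighted Sobolev space, Poincar\'e inequality or
classification of collision invariants is needed. Convergence of the kinetic
solutions is assumed, as in the original theorem, and every step is rigorous
under an explicit form of this assumption. The same law also gives the weakly
non-local limit.
\end{abstract}

\section{Introduction}

Rod-shaped organisms such as myxobacteria tend to line up with their neighbors
without distinguishing head from tail. This is called nematic alignment, and it
produces patterns different from those of the polar Vicsek model
\cite{Ginelli,Vicsek}. To study such patterns on large scales one looks for
continuum equations. The usual obstacle is that alignment does not conserve
momentum, so that no conservation law determines the motion of the mean
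direction.

Degond and Motsch \cite{DM} overcame this obstacle for polar alignment by
introducing generalized collision invariants (GCI). Frouvelle \cite{Frouvelle}
gave explicit coefficients in dimension two, and Jiang, Xiong and Zhang
\cite{JXZ} proved convergence to the polar model. GCI were later identified with
the kernel of the adjoint linearized collision operator \cite{ABCD}, and were
used for a different nematic model with a diffusive limit \cite{DMA}. The result
that concerns us is the main theorem of Degond, Manhart and Yu
\cite[Theorem~4.1]{DMY}. It gives the formal hydrodynamic limit of a nematic
model in which two groups of particles move in opposite directions. Its proof
establishes a Poincar\'e inequality with a degenerate weight, applies the
Lax--Milgram lemma, and classifies the equilibria and the GCI. It then applies
the transport operator to the equilibrium and integrates the result term by
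term. The age-structured extension \cite{DMY2} relies on that proof, and we know
of no other.

Here we derive the theorem from a single identity, the balance law
\eqref{eq:balance}. There are two simplifications. First, the kinetic equation
itself forces the distribution and its angular flux to vanish at right angles
to the mean direction. This removes all boundary terms without any weighted
spaces. Second, we measure angles from the mean direction and move the
derivatives onto the test function before taking the limit. The transport
operator is then never applied to the equilibrium, and the macroscopic
equations can be read off by parity.

Several ingredients are borrowed. Testing against a function that depends on the
mean direction is the idea of \cite{DM}. The profile $M$, the factorization
\eqref{eq:flux} and the formula \eqref{eq:g} for the invariant $g$ are from
\cite{DMY}; we prove everything that we use about them. Passing to the limit in
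exact moment equations under a convergence assumption is the classical moment
method, see \cite{BGL} for gases and \cite{DFL} for its use with GCI.

Section~\ref{sec:model} states the kinetic model and the meaning of the limit.
Section~\ref{sec:op} proves three short lemmas on the alignment operator.
The theorem is stated in Section~\ref{sec:hydro}, and
Section~\ref{sec:nonlocal} treats the weakly non-local scaling as a by-product.
The limits are taken in the Appendix. The whole proof of the main theorem
consists of Lemmas~\ref{lem:zero}--\ref{lem:g} and Section~\ref{app:main}.

\section{Mean Field Model}
\label{sec:model}

\subsection{The kinetic equation}

Let $v(\theta)=(\cos\theta,\sin\theta)$ and
$v^\bot(\theta)=(-\sin\theta,\cos\theta)$ for
$\theta\in\mathbb S^1=\mathbb R/2\pi\mathbb Z$. Fix a noise intensity $D>0$ and
put $\kappa=1/D$. In hydrodynamic units, the distribution $f(x,\theta,t)$ of
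particles that align with the line of angle $\Theta(x,t)$ satisfies
\begin{equation}
\label{eq:kin}
\begin{gathered}
\e\big(\partial_t f+v(\theta)\cdot\nabla_x f\big)=\partial_\theta\Phi,\\
\Phi=\sgn\big(\cos(\theta-\Theta)\big)\sin(\theta-\Theta)\,f
+D\cos^2(\theta-\Theta)\,\partial_\theta f .
\end{gathered}
\end{equation}
The equation is closed by taking for $\Theta$ the nematic mean direction of $f$:
\begin{equation}
\label{eq:closure}
v(2\Theta)=\frac{j_f}{|j_f|},\qquad
j_f=\int_{\mathbb S^1}v(2\theta)\,f\dd\theta .
\end{equation}
With this choice, $\partial_\theta\Phi$ is the alignment operator
$Q^0_{\rm al}f$ of \cite{DMY}.

\subsection{Solutions and their limit}

All statements are local, so we let $(x,t)$ range over an open ball
$U\subset\mathbb R^2\times\mathbb R$.

\begin{definition}
A \emph{solution} of \eqref{eq:kin} is a pair $(f,\Theta)$ such that $f\ge0$,
the functions $f$, $\partial_tf$, $\nabla_xf$ are continuous,
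$\Theta\in C^1(U)$, and for each $(x,t)$ the equation holds in the sense of
distributions on $\mathbb S^1$.
\end{definition}

For such an $f$ with $j_f\neq0$, the angle defined modulo $\pi$ by
\eqref{eq:closure} always has a representative in $C^1(U)$.

A formal limit supposes that the solutions $(f^\e,\Theta^\e)$ are regular and
converge as strongly as the calculation requires. We need only the following:
\begin{equation}
\tag{H}\label{H}
\begin{gathered}
f^\e\to f^0\ \text{ and }\ \Theta^\e\to\bar\theta\ \text{ locally uniformly as }\e\to0,\\
\partial_t\Theta^\e\text{ and }\nabla_x\Theta^\e
\text{ are locally bounded, uniformly in }\e .
\end{gathered}
\end{equation}
The calculation in \cite{DMY} passes to the limit in $f^\e$, $\partial_tf^\e$
and $\nabla_xf^\e$, with a limit $f^0$ whose mean direction is defined. If these
convergences are locally uniform and $j_{f^0}\ne0$, then \eqref{eq:closure}
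gives representatives $\Theta^\e$ that converge in $C^1_{\rm loc}(U)$, so
\eqref{H} holds.

\section{Properties of the alignment operator}
\label{sec:op}

In this section $\e$ is fixed and $(f,\Theta)$ is a solution of \eqref{eq:kin}.
The closure \eqref{eq:closure} is not assumed.

\subsection{Separation of the two groups}

\begin{lemma}
\label{lem:zero}
For each $(x,t)$, the flux $\Phi$ is $C^1$ on $\mathbb S^1$, and $f$ is $C^1$ in
$\theta$ away from the two points $\Theta\pm\pi/2$. At these points $f=\Phi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:kin}, $\partial_\theta\Phi$ is continuous. Hence $\Phi$ is $C^1$,
and
\[
D\cos^2(\theta-\Theta)\,\partial_\theta f
=\Phi-\sgn\big(\cos(\theta-\Theta)\big)\sin(\theta-\Theta)\,f
\]
is continuous away from the two points. At either point, its one-sided limits
are $\Phi-f$ and $\Phi+f$. A nonzero limit would make $f$ unbounded, because
$\cos^{-2}(\theta-\Theta)$ is not integrable on either side. Both limits
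therefore vanish.
\end{proof}

\subsection{The balance law}

We parametrize both half-circles by $\varphi\in I=[-\pi/2,\pi/2]$ and write
$c=\cos\varphi$, $s=\sin\varphi$. A prime denotes $\partial_\varphi$, and
$\int_I$ denotes integration in $\varphi$. Set
\[
F_+(\varphi)=f(x,\Theta+\varphi,t),\qquad F_-(\varphi)=f(x,\Theta+\pi+\varphi,t),
\]
and define $\Phi_\pm$ from $\Phi$ in the same way. The corresponding velocities
are $\pm w$, where
\[
w=v(\Theta+\varphi)=c\,v(\Theta)+s\,v^\bot(\Theta).
\]
We introduce the even probability density and the average
\[
M(\varphi)=\frac{e^{-\kappa/c}}{\int_Ie^{-\kappa/c}},\qquad \av{u}=\int_I uM .
\]
Since $M'=-\kappa sM/c^2$, in the interior of $I$ we have
\begin{equation}
\label{eq:flux}
\Phi_\pm=sF_\pm+Dc^2F_\pm'=Dc^2M\,(F_\pm/M)'.
\end{equation}
For the same reason, integration by parts gives
\begin{equation}
\label{eq:ibp}
\av{u'}=\kappa\av{us/c^2}
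\end{equation}
if $u$ is $C^1$ in the interior of $I$ and $u,u'$ grow at most like a power of
$1/c$.

\begin{lemma}
\label{lem:balance}
For $\psi\in C^1(I)$ let
\[
B_\pm(\psi)=\partial_t\int_I\psi F_\pm\ \pm\ \nabla_x\cdot\int_I\psi F_\pm w
\ +\int_I\psi'F_\pm\,\big(\partial_t\Theta\pm w\cdot\nabla_x\Theta\big).
\]
Then
\begin{equation}
\label{eq:balance}
\e\,B_\pm(\psi)=-\int_I\psi'\,\Phi_\pm .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\partial_t+v(\theta)\cdot\nabla_x$. The product rule and \eqref{eq:kin}
give
\[
\e\Big[T\big(\psi(\theta-\Theta)f\big)+\psi'(\theta-\Theta)\,f\,T\Theta\Big]
=\psi(\theta-\Theta)\,\partial_\theta\Phi .
\]
Integrate over $\Theta-\pi/2<\theta<\Theta+\pi/2$. Since $f=0$ at the moving
endpoints, Leibniz's rule takes $\partial_t$ and $\nabla_x$ out of the first
integral with no boundary term. Since $\Phi=0$ there, the right-hand side can be
integrated by parts with no boundary term. This gives the upper sign. For the
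lower sign, replace $\Theta$ by $\Theta+\pi$, which leaves \eqref{eq:kin}
unchanged.
\end{proof}

\subsection{The generalized collision invariant}

The coefficients of the hydrodynamic model are expressed through the function
\begin{equation}
\label{eq:g}
g(\varphi)=-\int_0^\varphi
\frac{\int_\beta^{\pi/2}\sin2\alpha\;M(\alpha)\dd\alpha}{\cos^2\beta\;M(\beta)}
\dd\beta,\qquad\varphi\in I .
\end{equation}

\begin{lemma}
\label{lem:g}
The function $g$ is odd, belongs to $C^1(I)$, and satisfies $\av{g'}<0$.
Moreover,
\begin{equation}
\label{eq:gci}
\e\big(B_+(g)+B_-(g)\big)=D\;j_f\cdot v^\bot(2\Theta).
\end{equation}
\end{lemma}

\begin{proof}
The substitution $\cos\alpha=y\cos\beta$ in the inner integral gives
\[
g'(\varphi)=-\int_0^1 2y\,\exp\Big(-\frac{\kappa(1-y)}{y\,c}\Big)\dd y .
\]
This is even, negative and continuous for $|\varphi|<\pi/2$, and it tends to $0$
at the endpoints by dominated convergence. The first three claims follow.

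By \eqref{eq:g}, $(c^2Mg')'=M\sin2\varphi$. With \eqref{eq:flux}, the product
rule gives
\[
D\,(c^2g'F_\pm)'=D\Big(c^2Mg'\,\frac{F_\pm}{M}\Big)'
=D\,F_\pm\sin2\varphi+g'\,\Phi_\pm .
\]
The left-hand side has integral zero, since $c$ vanishes at the endpoints. Thus
\eqref{eq:balance} reads $\e B_\pm(g)=D\int_IF_\pm\sin2\varphi$. The sum of these
two expressions is
$D\int_{\mathbb S^1}f\sin2(\theta-\Theta)\dd\theta=D\,j_f\cdot v^\bot(2\Theta)$.
\end{proof}

\begin{remark}
Besides formula \eqref{eq:g}, \cite{DMY} gives a variational definition of the
invariant. We do not use it, but the two are easily matched. On each
half-circle, that definition asks for $\tilde g$ in the space
$\mathcal V=\{\chi:\av{\chi^2+c^2\chi'^2}<\infty\}$ with $\av{\tilde g}=0$ and
\[
-D\av{c^2\tilde g'\chi'}=\av{\chi\sin2\varphi}\qquad\text{for all }\chi\in\mathcal V.
\]
For $\chi\in\mathcal V$ put $b=c^2Mg'\chi$. Both
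$b'=M(\chi\sin2\varphi+c^2g'\chi')$ and $b/c^2$ are integrable, so $b$ has limits
at the endpoints and they are zero. Hence $\int_Ib'=0$, and $\tilde g=\kappa g$
is a solution. It is the only one, since the difference $u$ of two solutions has
$\av{c^2u'^2}=0$ and $\av u=0$. The factor $\kappa$ cancels in the coefficients
\eqref{eq:coef} below.
\end{remark}

\section{Hydrodynamic Model}
\label{sec:hydro}

We can now state Theorem~4.1 of \cite{DMY}, with the words ``formal limit''
replaced by \eqref{H}. Throughout, $\rho=\rho_++\rho_-$ and
$\delta=\rho_+-\rho_-$.

\begin{theorem}
\label{thm:main}
Let $(f^\e,\Theta^\e)$ be solutions of \eqref{eq:kin}--\eqref{eq:closure} that
satisfy \eqref{H}. Then there are continuous functions $\rho_\pm(x,t)\ge0$ such
that
\begin{equation}
\label{eq:equi}
f^0(x,\theta,t)=\frac{\rho_\pm}{\int_Ie^{-\kappa/c}}\,
\exp\Big(-\frac{\kappa}{|\cos(\theta-\bar\theta)|}\Big)
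\qquad\text{for }\pm\cos(\theta-\bar\theta)>0,
\end{equation}
and
\begin{align}
&\partial_t\rho_\pm\pm d_1\nabla_x\cdot\big(\rho_\pm v(\bar\theta)\big)=0,
\label{eq:rho}\\
&\rho\,\partial_t\bar\theta+d_2\,\delta\;v(\bar\theta)\cdot\nabla_x\bar\theta
+\mu\,v^\bot(\bar\theta)\cdot\nabla_x\delta=0.
\label{eq:theta}
\end{align}
With $g$ given by \eqref{eq:g}, the coefficients are
\begin{equation}
\label{eq:coef}
d_1=\av c,\qquad d_2=\frac{\av{gs/c}}{\av{gs/c^2}},\qquad
\mu=\frac1\kappa\,\frac{\av{gs}}{\av{gs/c^2}} .
\end{equation}
\end{theorem}

The proof is in Section~\ref{app:main}. All functions averaged in
\eqref{eq:coef} are even, so these averages equal the averages
$2\int_0^{\pi/2}uM$ used in \cite{DMY}.

The equations hold in the sense of distributions, and pointwise whenever
$\rho_\pm$ and $\bar\theta$ are $C^1$. Under \eqref{H} alone, $\bar\theta$ is
locally Lipschitz and the last term of \eqref{eq:theta} is understood through
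the product rule
\begin{equation}
\label{eq:prod}
v^\bot(\bar\theta)\cdot\nabla_x\delta
=\nabla_x\cdot\big(\delta\,v^\bot(\bar\theta)\big)
+\delta\;v(\bar\theta)\cdot\nabla_x\bar\theta .
\end{equation}

Both \eqref{eq:equi} and the system are invariant under
$(\rho_+,\rho_-,\bar\theta)\mapsto(\rho_-,\rho_+,\bar\theta+\pi)$. One may
therefore record $\bar\theta$ in $[-\pi/2,\pi/2)$, as in \cite{DMY}, provided
that derivatives are taken of a continuous representative. Finally, parity and
\eqref{eq:ibp} with $u=sc$ give
\begin{equation}
\label{eq:j0}
j_{f^0}=\av{\cos2\varphi}\,\rho\,v(2\bar\theta)
=\kappa\av{s^2/c}\,\rho\,v(2\bar\theta).
\end{equation}
The constant is positive, so $\bar\theta$ is the nematic mean direction of $f^0$
wherever $\rho>0$.

\section{Weakly non-local scaling}
\label{sec:nonlocal}

The lemmas hold for any direction field $\Theta$, so they also apply to the
second scaling of \cite{DMY}. Fix $r>0$, let $J^\e(x,t)$ be the mean of
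$j_{f^\e}(\cdot,t)$ over the disc of radius $\sqrt\e\,r$ centered at $x$, and
replace \eqref{eq:closure} by
\begin{equation}
\label{eq:closure2}
v(2\Theta^\e)=J^\e/|J^\e| .
\end{equation}
No expansion of the alignment operator is required.

\begin{proposition}
\label{prop:nonlocal}
Let $(f^\e,\Theta^\e)$ be solutions of \eqref{eq:kin} and \eqref{eq:closure2}
that satisfy \eqref{H}. Suppose that the $x$-derivatives of $j_{f^\e}$ up to
order two are continuous and converge locally uniformly. Then \eqref{eq:equi}
and \eqref{eq:rho} hold, and on the set $\{\rho>0\}$
\begin{equation}
\label{eq:nonlocal}
\rho\,\partial_t\bar\theta+d_2\,\delta\;v(\bar\theta)\cdot\nabla_x\bar\theta
+\mu\,v^\bot(\bar\theta)\cdot\nabla_x\delta
=k\mathcal D\big(\rho\,\Delta_x\bar\theta+2\nabla_x\rho\cdot\nabla_x\bar\theta\big),
\end{equation}
where $k=r^2/8$ and, with $d_3=2\av{gs^3/c^3}/\av{gs/c^2}$,
\begin{equation}
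\label{eq:D}
\mathcal D=d_2+d_3-\mu-\frac2\kappa=-\frac{2\av{s^2/c}}{\av{g'}}>0 .
\end{equation}
\end{proposition}

The proof is in Section~\ref{app:nonlocal}.

\begin{remark}
In the arXiv version of \cite{DMY}, Theorem~5.3 has the right-hand side
$2k\mathcal D\,\nabla_x\cdot(\rho\nabla_x\bar\theta)$, in which the coefficient
of $\rho\Delta_x\bar\theta$ is twice ours. The difference comes from Section~8.3
there, where the component of $\Delta_xv(2\bar\theta)$ along
$v^\bot(2\bar\theta)$ is taken to be $4\Delta_x\bar\theta$ instead of
$2\Delta_x\bar\theta$. This does not affect the main theorem. We have not
compared this point with the journal version.
\end{remark}

\section{Conclusion}

The hydrodynamic model of \cite{DMY} follows from one balance law on a
half-circle, because the kinetic equation allows no flux between the two groups
of particles. The only properties of the invariant $g$ that are needed can be
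checked directly on its formula. As in \cite{DMY}, the existence and convergence
of the kinetic solutions are assumed. Deducing \eqref{H} from conditions on the
initial data, in the spirit of \cite{JXZ}, is a separate problem that we do not
address.

\section{Appendix: proofs}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

Let $F^\e_\pm$ and $B^\e_\pm$ be formed from $(f^\e,\Theta^\e)$, and let
$F^0_\pm$ and $B^0_\pm$ be formed from $(f^0,\bar\theta)$. By \eqref{H},
$F^\e_\pm$ and $v(\Theta^\e+\varphi)$ converge locally uniformly, and the first
derivatives of $\Theta^\e$ converge to those of $\bar\theta$ weakly-$*$ in
$L^\infty_{\rm loc}(U)$. Hence, for every $\psi\in C^1(I)$,
\[
B^\e_\pm(\psi)\to B^0_\pm(\psi)\quad\text{in the sense of distributions on }U.
\]
We now make three choices of $\psi$.

\medskip\noindent
\textbf{Step 1: equilibria.}
Let $\eta\in C_c^\infty(-\pi/2,\pi/2)$ and choose $\psi$ with
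$\psi'=\eta/(Dc^2M)$. By \eqref{eq:flux} and \eqref{eq:balance},
\[
\e B^\e_\pm(\psi)=-\int_I\eta\,(F^\e_\pm/M)'=\int_I\eta'\,F^\e_\pm/M .
\]
Letting $\e\to0$, we find that the continuous function $\int_I\eta'F^0_\pm/M$
vanishes on $U$. Since $\eta$ is arbitrary, $F^0_\pm=\rho_\pm M$, where
$\rho_\pm=\int_IF^0_\pm$ is continuous and nonnegative. This is
\eqref{eq:equi}. With $w=c\,v(\bar\theta)+s\,v^\bot(\bar\theta)$, it follows that
\begin{equation}
\label{eq:B0}
B^0_\pm(\psi)=\av\psi\,\partial_t\rho_\pm
\pm\nabla_x\cdot\big(\rho_\pm\av{\psi w}\big)
+\rho_\pm\big(\av{\psi'}\,\partial_t\bar\theta\pm\av{\psi'w}\cdot\nabla_x\bar\theta\big).
\end{equation}

\medskip\noindent
\textbf{Step 2: densities.}
Take $\psi=1$. By \eqref{eq:balance}, $B^\e_\pm(1)=0$, so $B^0_\pm(1)=0$. Since
$\av w=\av c\,v(\bar\theta)$, this is \eqref{eq:rho}.

\medskip\noindent
\textbf{Step 3: direction.}
Take $\psi=g$. As $g$ is odd and $M$ is even,
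\[
\av g=0,\qquad\av{gw}=\av{gs}\,v^\bot(\bar\theta),\qquad
\av{g'w}=\av{g'c}\,v(\bar\theta).
\]
Add the two expressions \eqref{eq:B0}, and use \eqref{eq:prod} and
$g'c-gs=(gc)'$:
\begin{equation}
\label{eq:sum}
B^0_+(g)+B^0_-(g)=\av{g'}\,\rho\,\partial_t\bar\theta
+\av{(gc)'}\,\delta\;v(\bar\theta)\cdot\nabla_x\bar\theta
+\av{gs}\,v^\bot(\bar\theta)\cdot\nabla_x\delta .
\end{equation}
By \eqref{eq:ibp}, $\av{g'}=\kappa\av{gs/c^2}$ and $\av{(gc)'}=\kappa\av{gs/c}$.
Since $\av{g'}<0$, the coefficients \eqref{eq:coef} are well defined, and
\eqref{eq:sum} is $\av{g'}$ times the left-hand side of \eqref{eq:theta}.
Finally, \eqref{eq:closure} gives $j_{f^\e}\cdot v^\bot(2\Theta^\e)=0$. By
\eqref{eq:gci}, $B^\e_+(g)+B^\e_-(g)=0$ for every $\e$. So \eqref{eq:sum}
vanishes, which proves \eqref{eq:theta}. \qed

\subsection{Weakly non-local scaling: proof of Proposition \ref{prop:nonlocal}}
\label{app:nonlocal}

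In Section~\ref{app:main} the closure was used only to show that \eqref{eq:sum}
vanishes, so it suffices to recompute this quantity. Taylor's formula and the
convergence of the second derivatives give
$(J^\e-j_{f^\e})/\e\to k\Delta_xj_{f^0}$ locally uniformly. Since
$J^\e\cdot v^\bot(2\Theta^\e)=0$, identity \eqref{eq:gci} yields
\[
B^\e_+(g)+B^\e_-(g)=D\,\frac{j_{f^\e}-J^\e}{\e}\cdot v^\bot(2\Theta^\e)
\ \longrightarrow\ -Dk\,\Delta_xj_{f^0}\cdot v^\bot(2\bar\theta).
\]
Where $\rho>0$, formula \eqref{eq:j0} shows that $\rho$ and $\bar\theta$ are
$C^2$ in $x$ and that this limit equals
\[
-2k\av{s^2/c}\big(\rho\,\Delta_x\bar\theta+2\nabla_x\rho\cdot\nabla_x\bar\theta\big).
\]
Division by $\av{g'}$ gives \eqref{eq:nonlocal} with
$\mathcal D=-2\av{s^2/c}/\av{g'}>0$.

For the other expression of $\mathcal D$, put $q=c^2(s/c^2)'=c+2s^2/c$, so that
$q'=s+2s/c^2$. We compute $\av{g'q}$ in two ways. Integration by parts and
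$(c^2Mg')'=2scM$ give
\[
\av{g'q}=\int_Ic^2Mg'\,(s/c^2)'=-2\av{s^2/c}.
\]
On the other hand, \eqref{eq:ibp} with $u=gq$ gives
\[
\av{g'q}=\av{g\,(\kappa qs/c^2-q')}=\av{g'}\Big(d_2+d_3-\mu-\frac2\kappa\Big).
\]
This proves \eqref{eq:D}. \qed

\end{document}
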